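\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sh}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Uc}{\check U_q\g}
\newcommand{\tK}{\widetilde K}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\spanv}{Span}

\begin{document}
\title{Regularity of the fusion element and Kostant's problem: a short proof}
\author{Claude}
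\date{Autonomous unpublished manuscript}
\maketitle

\begin{sloppy}

\begin{abstract}
Karolinsky, Stolin and Tarasov solved the quantum Kostant problem for two
families of irreducible highest weight modules by showing that the fusion
element, suitably restricted, is regular at their highest weights. We give a
simpler proof of this theorem. For the family attached to a set of simple
roots, regularity follows from one induction on height, with no analysis of
poles. For the family attached to one root it follows from Cramer's rule.
\smallskip

\noindent{\bf Mathematics Subject Classifications (2020).} 17B37, 17B10, 53D55.
\smallskip

\noindent{\bf Key words:} quantum group, Kostant's problem, Shapovalov form,
fusion element, star product.
\end{abstract}

\section{Introduction}

Kostant's problem asks whether every endomorphism of a given module that is
locally finite under the adjoint action comes from the enveloping algebra.
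For irreducible highest weight modules over a semisimple Lie algebra $\g$ the
answer depends on the weight; see \cite{Jo80,GJ} for early results and
\cite{CM} for recent ones. In \cite{KST1}, Karolinsky, Stolin and Tarasov
related the problem to star products built from the inverse Shapovalov form
(for such products see also \cite{AL,Mu}). In \cite{KST} they treated the
simply connected quantized enveloping algebra $U=\Uc$.

Their main theorem concerns weights $\lambda_0$ of the following two kinds,
where $\N=\{1,2,\ldots\}$.
\begin{itemize}
\item[(A)] There is exactly one positive root $\alpha$ with
$\langle\lambda_0+\rho,\alpha^\vee\rangle\in\N$.
\item[(B)] There is a set $\Gamma$ of simple roots such that
$\langle\lambda_0+\rho,\alpha^\vee\rangle\in\N$ for all $\alpha\in\Gamma$, and
$\langle\lambda_0+\rho,\gamma^\vee\rangle\notin\N$ for all positive roots
$\gamma\notin\spanv\Gamma$.
\end{itemize}
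It says that for these weights the action map
$U_{\fin}\to(\End L(\lambda_0))_{\fin}$ is onto. Moreover, $\lambda_0$ is
$J$-regular: the fusion element $J(\lambda)$ has no singularity at $\lambda_0$
when applied to the appropriate functions on the quantum group, and the star
products $\star_\lambda$ tend to $\star_{\lambda_0}$. In case (A) the limit is
taken along a transversal line, as in the proof in \cite{KST};
Remark~\ref{rem-lines} shows that this restriction is necessary. Our goal is a
simpler proof of all these statements (Theorem~\ref{thm-main}).

The proof in \cite{KST} deduces case (A) from the theorem of Etingof and
Styrkas \cite{ES} that $J(\lambda)$ has simple poles. It then reduces (B) to
(A) at general points $\lambda'$ of each polar hyperplane through $\lambda_0$.
For this one has to compare the maximal submodules of two different Verma
modules, $M(\lambda')$ and $M(\lambda_0)$. The comparison uses the structure
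of the first submodule, the defining relations of finite dimensional modules,
and an intersection over infinitely many dominant weights. For $q=1$ there is
also a quick argument for surjectivity from projectivity of $M(\lambda_0)$
\cite[Section 3.2]{KST1}. Projectivity requires $\lambda_0$ to be dominant,
which (B) does not imply: take $\lambda_0+\rho$ with coordinates $(1,-2)$ in
the basis of fundamental weights of $\mathfrak{sl}_3$.

The idea of our proof of (B) is the following. Applying $J(\lambda)$ amounts
to finding the vector $m_\phi(\lambda)\in M(\lambda)$ that represents a given
functional $\phi$ with respect to the Shapovalov form. The functionals in
question are those that factor through $L(\lambda_0)$. The raising operators
send $m_\phi(\lambda)$ to vectors of the same kind and of smaller height. If
$M(\lambda_0)$ has no singular vector in the weight under consideration, then
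$m_\phi(\lambda)$ can be recovered from these vectors without creating a
singularity. If it has one, then this weight does not occur in
$L(\lambda_0)$, and $\phi=0$. So we need neither the order of the poles, nor
the reduction to (A), nor generators of any maximal submodule.

To pass from regularity to Kostant's problem we follow the plan of \cite{KST}:
lift an endomorphism to the Verma module by taking a limit, and apply the
theorem of Joseph and Letzter on Verma modules, which is quoted there as well.
We carry this out with covariant symbols in the sense of Berezin \cite{Be},
using a form of the cyclicity lemma of \cite{PRV}. This makes the spaces of
intertwining operators and the $R$-matrix unnecessary. No statement of
\cite{KST1,KST} is used in the proofs.

The closest precedent for our induction is the argument before Proposition 2.2
of \cite{ES}, where a polar hyperplane of an intertwining operator is excluded
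because its residue would involve a weight that does not occur. The absence of
$s_\alpha\cdot\lambda_0$ from a finite dimensional $L(\lambda_0)$ is also used
in \cite[Lemma 23]{KST}. In case (A) we compare the order of a determinant
with the dimension of a kernel. This is Jantzen's device, and it underlies the
simple pole theorem too, so in that case we only shorten the known route.

The paper is organized as follows. Section~\ref{Sect-U} fixes notation and
lists the results that we quote. Section~\ref{Sect-symb} identifies locally
finite endomorphisms with their symbols. In Section~\ref{Sect-limit} we derive
the consequences of regularity, establish it in the two cases, and state the
final theorem.

\section{The algebra $\Uc$ and its modules}\label{Sect-U}

We keep the setting of \cite{KST}. The ground field is
$\kk=\bigcup_n\mathbb C(q^{1/n})$. Let $\alpha_1,\ldots,\alpha_r$ be the simple
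roots of $\g$, $\Rb_+$ the positive roots, $Q\subset P$ the root and weight
lattices, and $\h^*=\mathbb Q\otimes P$. Put $Q_+=\sum_i\Z_{\geq0}\alpha_i$,
and write $\mu\leq\lambda$ if $\lambda-\mu\in Q_+$. The Weyl group $W$
preserves a scalar product with $(\alpha|\alpha)=2$ for short roots. We set
$d_i=(\alpha_i|\alpha_i)/2$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$, where
$2\rho$ is the sum of the positive roots. A weight $\lambda$ is
\emph{generic} if $\langle\lambda+\rho,\gamma^\vee\rangle\notin\N$ for every
$\gamma\in\Rb_+$.

The algebra $U=\Uc$ has generators $e_i$, $f_i$ and $t_\nu$, $\nu\in P$. With
$k_i=t_{\alpha_i}$, they satisfy the quantum Serre relations and
\begin{gather*}
t_0=1,\quad t_\nu t_{\nu'}=t_{\nu+\nu'},\quad
t_\nu e_it_{-\nu}=q^{(\nu|\alpha_i)}e_i,\quad
t_\nu f_it_{-\nu}=q^{-(\nu|\alpha_i)}f_i,\\
[e_i,f_j]=\delta_{ij}(k_i-k_i^{-1})/(q^{d_i}-q^{-d_i}).
\end{gather*}
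The comultiplication $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$ is given by
\[
\Delta(t_\nu)=t_\nu\otimes t_\nu,\quad
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\quad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,
\]
and $\sigma$ denotes the antipode. Let $U^+$ and $U^-$ be generated by the
$e_i$ and by the $f_i$, respectively. The algebra $U^-$ has no zero divisors
\cite{DK}. Square brackets denote weight subspaces, and
$p(\beta)=\dim U^-[-\beta]$. Let $\theta$ be the automorphism
$e_i\mapsto-f_i$, $f_i\mapsto-e_i$, $t_\nu\mapsto t_{-\nu}$. Then
$\omega=\sigma\theta$ is an anti-involution, and $\omega(f_i)=k_i^{-1}e_i$.

For $\lambda\in\h^*$ let $M(\lambda)$ be the Verma module and $L(\lambda)$ its
irreducible quotient. In both, $\one$ is the highest weight vector, so that
$t_\nu\one=q^{(\lambda|\nu)}\one$. Both carry the symmetric Shapovalov form,
determined by $\Sh_\lambda(\one,\one)=1$ and
$\Sh_\lambda(um,m')=\Sh_\lambda(m,\omega(u)m')$. We identify $M(\lambda)$ with
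$U^-$. The kernel of the form is then a left ideal $K_\lambda\subset U^-$, and
$L(\lambda)=U^-/K_\lambda$. Put $\tK_\lambda=\theta(K_\lambda)$.

For a $U$-module $M$, the right adjoint action on $\End M$ is
$a\cdot u=\sum\sigma(u_{(1)})au_{(2)}$, and the same formula defines an action
on $U$. The subscript ``fin'' marks the elements $a$ with
$\dim(a\cdot U)<\infty$. The antipode axiom gives
\begin{equation}\label{eq-ad}
au=\sum u_{(1)}(a\cdot u_{(2)}),\qquad
(ab)\cdot u=\sum(a\cdot u_{(1)})(b\cdot u_{(2)}).
\end{equation}

Let $F\subset U^*$ be the algebra of matrix elements of finite dimensional
modules with weights in $P$. It has commuting actions
$(\overrightarrow ug)(x)=g(xu)$ and $(g\overleftarrow u)(x)=g(ux)$. For
$X\subset U$, let $F[0]^X$ consist of the $g\in F$ that vanish on the left
ideal generated by $X$ and all $t_\nu-1$. This space is stable under the
operators $\overleftarrow u$. For $X=0$ we write $F[0]$.

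We quote four standard results. The first is the determinant formula
\cite{DK}; it is stated for the present form in \cite[Section 2]{ES}.

\begin{proposition}\label{prop-det}
Up to a factor $cq^{(\lambda|\nu)}$ with $c\in\kk^\times$ and $\nu\in P$, the
determinant of $\Sh_\lambda$ on $U^-[-\beta]$ equals
\[
\prod_{\gamma\in\Rb_+}\prod_{k\in\N}
\bigl(q^{2(\lambda+\rho|\gamma)-k(\gamma|\gamma)}-1\bigr)^{p(\beta-k\gamma)}.
\]
In particular, $K_\lambda=0$ for generic $\lambda$.
\end{proposition}

The second is the usual consequence of the Harish-Chandra description of the
center \cite[Chapter 6]{Ja}. A nonzero vector is \emph{singular} if all the
$e_i$ kill it.

\begin{proposition}\label{prop-link}
If $M(\lambda)$ has a singular vector of weight $\mu$, then
$\mu\in W\cdot\lambda$.
\end{proposition}

Part (i) of the third expresses local nilpotence of $e_i$ and $f_i$
\cite[Chapter 5]{Ja}. Part (ii) is a fact about root systems
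\cite[Sections 3.4--3.5]{Hu}, where generic weights are called antidominant.

\begin{proposition}\label{prop-weights}
{\rm(i)} If $\langle\lambda+\rho,\alpha_i^\vee\rangle\in\N$, then the set of
weights of $L(\lambda)$ is stable under the reflection $s_{\alpha_i}$.

{\rm(ii)} If $\lambda$ is generic, $\mu\in W\cdot\lambda$ and
$\mu-\lambda\in Q$, then $\mu\geq\lambda$.
\end{proposition}

The fourth is the theorem of Joseph and Letzter \cite{JL,Jo}; see also
\cite{VY}. It plays no part in the proofs of regularity.

\begin{proposition}\label{prop-JL}
For every $\lambda\in\h^*$, the algebra $U_{\fin}$ maps onto
$(\End M(\lambda))_{\fin}$.
\end{proposition}

\section{Symbols and star products}\label{Sect-symb}

\subsection{Symbols of locally finite endomorphisms}

Fix $\lambda\in\h^*$, and write $M=M(\lambda)$, $L=L(\lambda)$. The
\emph{symbol} of an endomorphism $a$ of $M$ or of $L$ is the functional
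\[
s_a(u)=\Sh_\lambda\bigl(\one,(a\cdot u)\one\bigr),\qquad u\in U.
\]
It satisfies $s_{a\cdot u}=s_a\overleftarrow u$. An element of $U$ has the same
symbol on $M$ and on $L$.

\begin{theorem}\label{thm-symbol}
The map $a\mapsto s_a$ is an isomorphism of right $U$-modules
$(\End L)_{\fin}\to F[0]^{K_\lambda+\tK_\lambda}$.
\end{theorem}

The proof needs one lemma. For a module $N$, let $N^\theta$ be $N$ with the
action twisted by $\theta$. Put $v=\one\otimes\one$.

\begin{lemma}\label{lem-cyclic}
The module $L^\theta\otimes L$ is generated by $v$. The annihilator of $v$ is
the left ideal generated by $K_\lambda$, $\tK_\lambda$ and all $t_\nu-1$.
\end{lemma}

\begin{proof}
We first work in $M^\theta\otimes M$. There $t_\nu v=v$, and for
$y\in U^-[-\beta]$, $m\in M$ the formulas for $\Delta$ give
\begin{align}
y(\one\otimes m)&=\one\otimes ym,&
\theta(y)(m\otimes\one)&=ym\otimes\one,\label{eq-exact}\\
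\theta(y)(\one\otimes m)&=y\one\otimes m+\cdots,&
y(m\otimes\one)&=m\otimes y\one+\cdots.\label{eq-triang}
\end{align}
In the omitted terms, $y$ is replaced by an element of $U^-[-\gamma]$ with
$\gamma<\beta$, and $m$ by an element of $Um$. Hence the map
$y\otimes y'\mapsto\theta(y)y'v$ from $U^-\otimes U^-$ to $M^\theta\otimes M$
is unitriangular, so bijective. By the triangular decomposition of $U$, the
vector $v$ generates $M^\theta\otimes M$ and has annihilator
$\sum_\nu U(t_\nu-1)$.

The kernel of $M^\theta\otimes M\to L^\theta\otimes L$ is
$M^\theta\otimes N+N^\theta\otimes M$, where $N=K_\lambda\one$. By
\eqref{eq-triang} and induction on $\beta$, these two submodules are generated
by $\one\otimes N$ and $N\otimes\one$. By \eqref{eq-exact}, the latter spaces
are $K_\lambda v$ and $\tK_\lambda v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-symbol}]
To $a\in\End L$ attach the functional $B_a(m\otimes m')=\Sh_\lambda(m,am')$ on
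$L^\theta\otimes L$. Since $\omega\theta=\sigma$, we have
$B_{a\cdot u}(\xi)=B_a(u\xi)$, and therefore
\begin{equation}\label{eq-B}
s_a(u)=B_a(uv).
\end{equation}
By the lemma, $s_a$ determines $a$ and vanishes on the required left ideal.
If $a$ is locally finite, the common kernel of the functionals $B_{a\cdot u}$
is a submodule of finite codimension. Then $s_a$ is a matrix element of the
quotient, so $s_a\in F$.

Conversely, let $g\in F[0]^{K_\lambda+\tK_\lambda}$. By the lemma,
$g(u)=B(uv)$ for a functional $B$ on $L^\theta\otimes L$. Like $g$, this
functional is supported on finitely many weights. So for each $m'$ the
functional $B(\,\cdot\otimes m')$ is represented, through $\Sh_\lambda$, by a
vector $am'\in L$. Thus $g=s_a$. The operator $a$ is locally finite because
$g$ is, the symbol map being injective and equivariant on all of $\End L$.
\end{proof}

\subsection{The product of symbols}

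Choose $y_\beta^i\in U^-[-\beta]$ whose images form a basis of
$L[\lambda-\beta]$, and let $(c^\beta_{ij})$ be the inverse of their Gram
matrix. The \emph{reduced fusion element} is
\[
J^{\red}(\lambda)=\sum_{\beta\in Q_+}\sum_{i,j}
c^\beta_{ij}\,y_\beta^i\otimes\theta(y_\beta^j).
\]
For $g,h\in F[0]^{K_\lambda+\tK_\lambda}$, let $g\star_\lambda h$ be the image
of the finite sum $\overrightarrow{J^{\red}(\lambda)}(g\otimes h)$ under the
multiplication of $F$. In other words,
$(g\star_\lambda h)(u)=(g\otimes h)\bigl(\Delta(u)J^{\red}(\lambda)\bigr)$.

\begin{theorem}\label{thm-star}
For $a,b\in(\End L)_{\fin}$ we have $s_{ab}=s_a\star_\lambda s_b$.
\end{theorem}

\begin{proof}
By \eqref{eq-exact} and \eqref{eq-B}, for $y\in U^-$ we have
\begin{equation}\label{eq-restr}
s_a(y)=\Sh_\lambda(\one,ay\one),\qquad
s_b(\theta(y))=\Sh_\lambda(y\one,b\one).
\end{equation}
So $b\one=\sum c_{ij}^\beta\,s_b(\theta(y_\beta^j))\,y_\beta^i\one$, and
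$s_{ab}(1)=(s_a\otimes s_b)(J^{\red}(\lambda))$. To obtain
$s_{ab}(u)=s_{(ab)\cdot u}(1)$, apply this equality to each term of the second
formula in \eqref{eq-ad}.
\end{proof}

\begin{remark}
These are Theorems 5 and 14 of \cite{KST}. There an operator $a$ appears as
the map $\varphi\in\Hom_U(L,L\otimes F)$ with $\varphi(m)(u)=(a\cdot u)m$, and
$s_a$ as the leading coefficient $\Theta(\varphi)$ of $\varphi(\one)$.
\end{remark}

\section{Limits of the fusion element}\label{Sect-limit}

For generic $\lambda$ write $J(\lambda)=J^{\red}(\lambda)$. Given a functional
$\phi$ on $U^-$ supported on finitely many weights, define
$m_\phi(\lambda)\in U^-$ by
\begin{equation}\label{eq-m}
\Sh_\lambda\bigl(y,m_\phi(\lambda)\bigr)=\phi(y)\qquad\text{for all }y\in U^-.
\end{equation}
For $g\in F$ and $\phi=g\circ\theta|_{U^-}$ we denote this vector by
$m_g(\lambda)$. Thus $m_g(\lambda)=(\id\otimes g)(J(\lambda))$.

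\subsection{Regular weights}

Call a function of $\lambda$ \emph{polynomial} if it is a linear combination of
the $q^{(\lambda|\nu)}$, $\nu\in P$. The matrix entries of $\Sh_\lambda$, and
those of any $u\in U$ acting on $M(\lambda)=U^-$, are polynomial. Hence
$m_\phi$ is rational. A rational function is \emph{regular} at $\lambda_0$ if
it can be written with a denominator that does not vanish at $\lambda_0$. Its
limit at $\lambda_0$ then means its value there.

Consider a line $\ell=\{\lambda_0+s\eta\mid s\in\mathbb Q\}$, with $\eta\neq0$
scaled to lie in $Q$. We call it \emph{transversal} if $(\eta|\gamma)\neq0$ for
all $\gamma\in\Rb_+$ with $\langle\lambda_0+\rho,\gamma^\vee\rangle\in\N$. For
example, $\eta=2\rho$ always gives such a line. The points of a transversal
line with small $s\neq0$ are generic, so $m_\phi$ restricts to a rational
function of $z=q^s$. Regularity \emph{along} $\ell$ means regularity at $z=1$.

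The weight $\lambda_0$ is \emph{$J$-regular} (along $\ell$) if $m_g$ is regular
at $\lambda_0$ (along $\ell$) for every $g\in F[0]^{\tK_{\lambda_0}}$. A
$J$-regular weight is $J$-regular along every transversal line, with the same
limits. The definition in \cite{KST} asks for regularity of $J(\lambda)$ on
$N\otimes F[0]^{\tK_{\lambda_0}}$ for all $U^-$-modules $N$. This is the same
condition: it suffices to take $1\in N=U^-$, and evaluating the second factor
of $J(\lambda)(1\otimes g)$ at $u$ gives $m_{g\overleftarrow u}(\lambda)$.

If $g\in F[0]^{\tK_{\lambda_0}}$, then $g\circ\theta$ vanishes on
$K_{\lambda_0}$. So $J$-regularity, in either sense, follows from the
corresponding version of the condition
\begin{itemize}
\item[(R)] $m_\phi$ is regular at $\lambda_0$ for every $\beta\in Q_+$ and every
$\phi\in U^-[-\beta]^*$ that vanishes on $K_{\lambda_0}[-\beta]$.
\end{itemize}

\begin{proposition}\label{prop-Kostant}
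Let $\lambda_0$ be $J$-regular along a transversal line $\ell$. Then $U_{\fin}$
maps onto $(\End L(\lambda_0))_{\fin}$, and
$F[0]^{K_{\lambda_0}}=F[0]^{\tK_{\lambda_0}}
=F[0]^{K_{\lambda_0}+\tK_{\lambda_0}}$.
\end{proposition}

\begin{proof}
Let $g\in F[0]^{\tK_{\lambda_0}}$. For generic $\lambda\in\ell$,
Theorem~\ref{thm-symbol} provides an endomorphism $a_g(\lambda)$ of
$M(\lambda)=U^-$ with symbol $g$. It depends linearly on $g$, and
\begin{equation}\label{eq-family}
a_g(\lambda)\cdot u=a_{g\overleftarrow u}(\lambda),\qquad
\Sh_\lambda(\one,a_g(\lambda)\one)=g(1).
\end{equation}
By \eqref{eq-restr} we have $a_g(\lambda)\one=m_g(\lambda)$. Hence, by
\eqref{eq-ad}, for $y\in U^-$ the vector
\[
a_g(\lambda)y\one=\sum y_{(1)}\,m_{g\overleftarrow{y_{(2)}}}(\lambda)
\in M(\lambda)
\]
is rational in $z$ and regular at $z=1$. Its value there defines
$a_g(\lambda_0)\in\End M(\lambda_0)$. The matrix entries of the identities
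\eqref{eq-family} are identities between regular rational functions of $z$, so
they hold at $\lambda_0$ too. They show that $a_g(\lambda_0)$ is locally finite
and has symbol $g$. By Proposition~\ref{prop-JL}, $g$ is the symbol of an
element of $U_{\fin}$ on $M(\lambda_0)$, hence also on $L(\lambda_0)$.

Theorem~\ref{thm-symbol} now gives both the surjectivity and the equality
$F[0]^{\tK_{\lambda_0}}=F[0]^{K_{\lambda_0}+\tK_{\lambda_0}}$. The involution
$g\mapsto g\circ\theta$ of $F[0]$ turns this equality into the remaining one.
\end{proof}

\begin{proposition}\label{prop-limit}
Let $\lambda_0$ be $J$-regular, or $J$-regular along a transversal line, and
let $g,h\in F[0]^{K_{\lambda_0}}$. Then
$\overrightarrow{J(\lambda)}(g\otimes h)$ is regular at $\lambda_0$ in the same
sense, with limit $\overrightarrow{J^{\red}(\lambda_0)}(g\otimes h)$. In
particular, $g\star_\lambda h\to g\star_{\lambda_0}h$.
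\end{proposition}

\begin{proof}
These tensors lie in a fixed finite dimensional space, so it suffices to
evaluate them at $u\otimes u'\in U\otimes U$. Put $h'=h\overleftarrow{u'}$,
which lies in $F[0]^{\tK_{\lambda_0}}$ by Proposition~\ref{prop-Kostant}. The
two values are $g(u\,m_{h'}(\lambda))$ and $g(um')$, where
$m'=(\id\otimes h')(J^{\red}(\lambda_0))$ and the products are taken in $U$.
The first value is regular. Both $m_{h'}(\lambda_0)$ and $m'$ have scalar
product $h'(\theta(y))$ with each basis vector $y=y_\beta^j$ of
$L(\lambda_0)$. So they differ by an element of $K_{\lambda_0}$, and $g$
vanishes on $UK_{\lambda_0}$.
\end{proof}

\subsection{The case of one root}

\begin{theorem}\label{thm-A}
A weight $\lambda_0$ satisfying {\rm(A)} is $J$-regular along every transversal
line.
\end{theorem}

\begin{proof}
We check (R). Put $n=\langle\lambda_0+\rho,\alpha^\vee\rangle$ and
$d=p(\beta-n\alpha)$. Let $G(z)$ be the Gram matrix of $\Sh_\lambda$ on
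$U^-[-\beta]$ along the line. By Proposition~\ref{prop-det}, $\det G(z)$ has a
zero of order exactly $d$ at $z=1$. The same proposition, in weight $-n\alpha$,
gives a nonzero $x\in K_{\lambda_0}[-n\alpha]$. Since
$U^-x\subset K_{\lambda_0}$ and $U^-$ has no zero divisors, $G(1)$ has corank at
least $d$.

Solve \eqref{eq-m} by Cramer's rule. Each numerator is the determinant of
$G(z)$ with one column replaced by the column of values of $\phi$. That column
lies in the column space of the symmetric matrix $G(1)$, because $\phi$
vanishes on its kernel. So the modified matrix still has corank at least $d$
at $z=1$, and its determinant is divisible by $(z-1)^d$.
\end{proof}

\begin{remark}\label{rem-lines}
If $\alpha$ is simple, then (A) is a special case of (B), and the next
subsection gives regularity in all variables. In general this fails. Let
$\g=\mathfrak{sl}_3$, $\alpha=\alpha_1+\alpha_2$ and $\lambda_0=-\rho/2$. For
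$\lambda$ on the line $H=\{\langle\lambda+\rho,\alpha^\vee\rangle=1\}$, the
vector
\[
x_\lambda=[c]f_1f_2-[c+1]f_2f_1,\qquad
c=\langle\lambda,\alpha_1^\vee\rangle,\quad
[c]=\frac{q^c-q^{-c}}{q-q^{-1}},
\]
is singular in $M(\lambda)$, and any two such vectors span $U^-[-\alpha]$. Let
$V=L(\alpha)$, and let $\xi$ be the coordinate along its highest weight vector.
Since $\dim V[0]=2$, some nonzero $w\in V[0]$ is killed by
$\theta(x_{\lambda_0})$. By Proposition~\ref{prop-det}, $\tK_{\lambda_0}$ is
spanned by $\theta(x_{\lambda_0})$ and elements of weights greater than
$\alpha$. So $g(u)=\xi(uw)$ lies in $F[0]^{\tK_{\lambda_0}}$. If $m_g$ were
regular at $\lambda_0$, then \eqref{eq-m} would give $g(\theta(x_\lambda))=0$
for all but finitely many $\lambda\in H$. Then $U^+[\alpha]w=0$, which
contradicts the irreducibility of $V$.
\end{remark}

\subsection{The case of a set of simple roots}

\begin{theorem}\label{thm-B}
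A weight $\lambda_0$ satisfying {\rm(B)} is $J$-regular.
\end{theorem}

Condition (B) enters only through the next lemma. Its last step is the norm
estimate familiar from the proof of the Weyl character formula.

\begin{lemma}\label{lem-orbit}
Under {\rm(B)}, the only weight of $L(\lambda_0)$ in $W\cdot\lambda_0$ is
$\lambda_0$.
\end{lemma}

\begin{proof}
Let $\mu$ be such a weight. Let $W_\Gamma$ be generated by the reflections in
the roots of $\Gamma$, and let $w_\Gamma$ be its longest element. This element
makes the positive roots in $\spanv\Gamma$ negative and permutes the other
positive roots. So $w_\Gamma\cdot\lambda_0$ is generic, and it lies in
$\lambda_0+\Z\Gamma$. Proposition~\ref{prop-weights}(ii) gives
$w_\Gamma\cdot\lambda_0\leq\mu\leq\lambda_0$, whence
$\lambda_0-\mu\in\Z_{\geq0}\Gamma$.

Choose $\mu'\in W_\Gamma\mu$ with $(\mu'|\alpha)\geq0$ for all
$\alpha\in\Gamma$. By Proposition~\ref{prop-weights}(i) it is a weight of
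$L(\lambda_0)$, so $\lambda_0-\mu'\in\Z_{\geq0}\Gamma$ as well. Since
$|\mu'|=|\mu|$, we have
\[
0=|\lambda_0+\rho|^2-|\mu+\rho|^2
=(\lambda_0-\mu'\,|\,\lambda_0+\mu')+2(\lambda_0-\mu\,|\,\rho).
\]
The first term is nonnegative, as $(\lambda_0|\alpha)\geq0$ for
$\alpha\in\Gamma$. The second is positive unless $\mu=\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
We prove (R) by induction on the height of $\beta$. For $\beta=0$ the vector
$m_\phi$ is constant. Let $\beta\neq0$. If
$\lambda_0-\beta\in W\cdot\lambda_0$, then $K_{\lambda_0}[-\beta]=U^-[-\beta]$
by Lemma~\ref{lem-orbit}. In this case $\phi=0$ and $m_\phi=0$.

Otherwise $M(\lambda_0)$ has no singular vector of weight $\lambda_0-\beta$, by
Proposition~\ref{prop-link}. This means that the map
\[
E(\lambda):U^-[-\beta]\to\bigoplus_iU^-[-\beta+\alpha_i],\qquad
m\mapsto(k_i^{-1}e_im)_i,
\]
defined by the action in $M(\lambda)$, is injective at $\lambda=\lambda_0$. Its
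matrix is polynomial and has a maximal minor that is nonzero at $\lambda_0$.
Hence it has a left inverse that is regular at $\lambda_0$.

Put $\phi_i(y)=\phi(f_iy)$ for $y\in U^-[-\beta+\alpha_i]$. Then
\[
\Sh_\lambda\bigl(y,k_i^{-1}e_im_\phi(\lambda)\bigr)
=\Sh_\lambda\bigl(f_iy,m_\phi(\lambda)\bigr)=\phi_i(y),
\]
that is, $E(\lambda)m_\phi(\lambda)=(m_{\phi_i}(\lambda))_i$. Each $\phi_i$
vanishes on $K_{\lambda_0}$, because $K_{\lambda_0}$ is a left ideal. By
induction the $m_{\phi_i}$ are regular at $\lambda_0$. Applying the left
inverse, we conclude that $m_\phi$ is regular.
\end{proof}

\subsection{Application to Kostant's problem}

Theorems~\ref{thm-A} and~\ref{thm-B} supply the hypothesis of
Propositions~\ref{prop-Kostant} and~\ref{prop-limit}. Together with
Theorems~\ref{thm-symbol} and~\ref{thm-star}, this proves the theorem of
Karolinsky, Stolin and Tarasov.

\begin{theorem}\label{thm-main}
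Let $\lambda_0\in\h^*$ satisfy {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item The action map $U_{\fin}\to(\End L(\lambda_0))_{\fin}$ is surjective.
\item The spaces $F[0]^{K_{\lambda_0}}$, $F[0]^{\tK_{\lambda_0}}$ and
$F[0]^{K_{\lambda_0}+\tK_{\lambda_0}}$ coincide. With the product
$\star_{\lambda_0}$, this space is a right $U$-module algebra isomorphic to
$(\End L(\lambda_0))_{\fin}$.
\item The weight $\lambda_0$ is $J$-regular, and
$g\star_\lambda h\to g\star_{\lambda_0}h$ as $\lambda\to\lambda_0$ for all
$g,h\in F[0]^{K_{\lambda_0}}$. This holds in all variables under {\rm(B)}, and
along every transversal line under {\rm(A)}.\qed
\end{enumerate}
\end{theorem}

\begin{remark}
Case (B) with $\lambda_0$ orthogonal to $\Gamma$ is the input for the
quantization of Poisson homogeneous spaces in \cite[Section 4.4]{KST}. The
identification of the Poisson bracket made there is a separate application,
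which we do not reprove.
\end{remark}

\end{sloppy}

\begin{thebibliography}{99}
\small

\bibitem{AL} A.~Alekseev and A.~Lachowska, Invariant $*$-products on coadjoint
orbits and the Shapovalov pairing, \emph{Comment. Math. Helv.} \textbf{80}
(2005), 795--810.

\bibitem{Be} F.~A.~Berezin, Covariant and contravariant symbols of operators,
\emph{Math. USSR Izv.} \textbf{6} (1972), 1117--1151.

\bibitem{CM} S.~Creedon and V.~Mazorchuk, Kostant cuspidal permutations,
arXiv:2601.09824.

\bibitem{DK} C.~De Concini and V.~G.~Kac, Representations of quantum groups at
roots of~1, in \emph{Operator algebras, unitary representations, enveloping
algebras, and invariant theory}, Progr. Math. \textbf{92}, Birkh\"auser, 1990,
471--506.

\bibitem{ES} P.~Etingof and K.~Styrkas, Algebraic integrability of Macdonald
operators and representations of quantum groups, \emph{Compositio Math.}
\textbf{114} (1998), 125--152; arXiv:q-alg/9603022.

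\bibitem{GJ} O.~Gabber and A.~Joseph, On the Bernstein--Gelfand--Gelfand
resolution and the Duflo sum formula, \emph{Compositio Math.} \textbf{43}
(1981), 107--131.

\bibitem{Hu} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras
in the BGG category $\mathcal O$}, Grad. Stud. Math. \textbf{94}, AMS, 2008.

\bibitem{Ja} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud.
Math. \textbf{6}, AMS, 1996.

\bibitem{Jo80} A.~Joseph, Kostant's problem, Goldie rank and the
Gelfand--Kirillov conjecture, \emph{Invent. Math.} \textbf{56} (1980),
191--213.

\bibitem{Jo} A.~Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.

\bibitem{JL} A.~Joseph and G.~Letzter, Verma module annihilators for quantized
enveloping algebras, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{28}
(1995), 493--526.

\bibitem{KST1} E.~Karolinsky, A.~Stolin, and V.~Tarasov, Irreducible
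highest-weight modules and equivariant quantization, arXiv:math/0507348.

\bibitem{KST} E.~Karolinsky, A.~Stolin, and V.~Tarasov, Equivariant
quantization of Poisson homogeneous spaces and Kostant's problem,
arXiv:0908.0349.

\bibitem{Mu} A.~Mudrov, Contravariant forms and extremal projectors,
arXiv:1911.09933.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao, and V.~S.~Varadarajan,
Representations of complex semi-simple Lie groups and Lie algebras,
\emph{Ann. of Math.} \textbf{85} (1967), 383--429.

\bibitem{VY} C.~Voigt and R.~Yuncken, Complex semisimple quantum groups and
representation theory, arXiv:1705.05661.

\end{thebibliography}

\end{document}
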